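\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\pff}{\noindent{\sc Proof.}\ }
\newcommand{\QED}{\hfill$\square$\medskip}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\begin{center}
{\LARGE\bf The Mixing Thresholds for\\[4pt] Grassberger's Entropy Formula}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
{\small
\noindent{\bf Abstract}

\medskip
\noindent
Grassberger conjectured that the average depth of the suffix trie built on $n$ suffixes of a stationary source of entropy $h$ is equivalent to $(\log n)/h$. The formula is known to fail for some ergodic sources and to hold under a Doeblin condition, which forces all long words to be exponentially unlikely. We determine exactly which rates of strong mixing imply it. It holds in probability if $\sum_{k\le n}\alpha(k)=o(\log n)$, almost surely if $\sum\alpha(n)/\log n<\infty$, and in mean if $\sum\alpha(n)<\infty$. For every rate that violates one of these conditions, some binary renewal source, absolutely regular at that rate, violates the corresponding conclusion. The three thresholds are obtained for random fields on $\Z^d$ as well.

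\medskip
\noindent{\it MSC 2020}: 94A17, 60G10, 60F15, 68P05.

\smallskip
\noindent{\it Keywords}: entropy estimation, suffix trie, strong mixing, return time, random field
}

\section{Introduction}

Given the first $n$ suffixes of an infinite word, let $L_{i,n}$ be the length of the shortest prefix that distinguishes the $i$-th suffix from the others. This is the depth of the $i$-th leaf in the \emph{suffix trie} of the word. When the word comes from a stationary ergodic source of entropy $h$, Grassberger \cite{Gr} conjectured that
\begin{equation}\label{conj}
\frac1{n\log n}\sum_{i=1}^nL_{i,n}\ \longrightarrow\ \frac1h .
\end{equation}
The left-hand side needs no model of the source and has no tuning parameter. With its sliding-window and increasing-window variants, it has become a standard way of estimating entropy, for instance for English text \cite{KASW} and for human mobility \cite{Song}.

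Shields \cite{Sh} proved (\ref{conj}) for memoryless and mixing Markov sources. He also showed that, for every ergodic source, all but a vanishing proportion of the $L_{i,n}$ are close to $(\log n)/h$, but that the remaining ones can destroy the formula, even for a very weak Bernoulli source. The problem thus became to find how much dependence (\ref{conj}) can bear.

To our knowledge, the best general answer so far is the \emph{Doeblin condition} of Kontoyiannis and Suhov \cite{KS}, Quas \cite{Qu}, and Kontoyiannis, Algoet, Suhov and Wyner \cite{KASW}. In its weak form it asks that, for some $r$ and some $\delta<1$,
\[
\PP(X_r=x\mid X_i,\ i\le0)\le\delta\quad\hbox{almost surely, for every letter }x.
\]
These works also cover the window variants and random fields. Szpankowski \cite{Sz} studies depths in suffix trees under a uniform mixing hypothesis. All these assumptions are uniform over the past and make the probability of every word exponentially small in its length. They exclude any source with heavy-tailed quiet periods, and they leave open what happens under strong ($\alpha$-) mixing or under absolute regularity ($\beta$-mixing, the weak Bernoulli property).

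We settle this question. Theorem~\ref{conv} shows that (\ref{conj}) holds
\[
\begin{array}{ll}
\hbox{in probability}&\hbox{if }\ \sum_{k\le n}\alpha(k)=o(\log n),\\[3pt]
\hbox{almost surely}&\hbox{if }\ \sum_{n\ge2}\alpha(n)/\log n<\infty,\\[3pt]
\hbox{in }L^1&\hbox{if }\ \sum_n\alpha(n)<\infty.
\end{array}
\]
Theorem~\ref{sharp} shows that none of these rate conditions can be weakened, even if $\alpha$ is replaced by $\beta$. No regularity of the rate is assumed. In dimension $d$, the same statements hold with $n^{d-1}\alpha(n)$ in place of $\alpha(n)$.

The difficulty is that strong mixing only controls intersections of two distant events, whereas a repetition is a union of exponentially many such intersections. We write the number of repetitions between two windows as a scalar product, to which Grothendieck's inequality applies. This reduces the problem to the total mass of the unusually likely words. We bound that mass by a recursion over scales, whose initial terms are shown to be summable.

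Section~\ref{sec:sources} introduces the sources and the family of examples. Section~\ref{sec:mixing} contains the consequences of mixing that we need. In Section~\ref{sec:depth} we estimate return times, then state and prove the two theorems.

\section{Stationary fields as sources}\label{sec:sources}

Fix $d\ge1$ and put $b=3^d$. The case of words is $d=1$. A \emph{source} is a stationary field $X=(X_i)_{i\in\Z^d}$ with values in a finite alphabet, and $T^i$ denotes the shift by $i$. Distances are taken in the supremum norm $|\cdot|$ and logarithms are natural. The letters $C,c$ denote positive constants that may depend on $d$ and on the source.

Let $Q_m=\{0,\dots,m-1\}^d$. A \emph{cube of side $m$} is a translate of $Q_m$. The \emph{$m$-pattern} at $i$ is
\[
X(i,m)=(X_{i+z})_{z\in Q_m},
\]
and we write $\pi(w)=\PP(X(0,m)=w)$ for an $m$-pattern $w$. The entropy of the source is $h=\lim m^{-d}H(X(0,m))$. The \emph{return time} of the pattern at the origin is
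\[
R_m=\min\{|v|:\ v\ne0,\ X(v,m)=X(0,m)\}.
\]
We use two classical theorems. If $X$ is ergodic and $h>0$, then almost surely
\begin{equation}\label{SMB}
-\frac{\log\pi(X(0,m))}{m^d}\longrightarrow h,
\end{equation}
\begin{equation}\label{OW}
\frac{d\log R_m}{m^d}\longrightarrow h .
\end{equation}
The first is the Shannon--McMillan--Breiman theorem; see \cite{OW83} for $d\ge2$. The second is the recurrence theorem of Ornstein and Weiss \cite{OW93,OW02}.

\subsubsection*{Example: the erased coin}

Let $(a(n))_{n\ge1}$ be a nonincreasing sequence in $(0,1]$ that tends to $0$, and set $\theta=1/(4b)$. Let $\sigma$ be a random variable with
\[
\PP(\sigma=3^j)=\theta\,b^{-j}\big(a(3^j)-a(3^{j+1})\big),\qquad j\ge0,
\]
the remaining mass being at $0$. By telescoping,
\begin{equation}\label{sigma}
\E\,\sigma^d\le\theta,\qquad \E[\sigma^d;\ \sigma>m]\le\theta\,a(m)\quad(m\ge1).
\end{equation}
Take independent copies $(\sigma_i)_{i\in\Z^d}$ of $\sigma$, and call $i+Q_{\sigma_i}$ an \emph{erased cube} ($Q_0$ is empty). Put $X_z=0$ if $z$ lies in an erased cube. At the other sites, let the $X_z$ be independent fair bits. We call $X$ the \emph{erased coin of rate $a$}. It is ergodic, being a factor of an i.i.d.\ field. A site is erased with probability at most $\theta$, so conditioning on $(\sigma_i)$ gives $h\ge(1-\theta)\log2>0$.

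When $d=1$, no erased interval covers a letter $1$, so the process starts afresh after each~$1$. It is a renewal source, obtained by random cutouts as in Mandelbrot \cite{Ma}. C\'enac, Chauvin, Paccaut and Pouyanne \cite{CCPP} showed that heavy-tailed runs of zeros in a renewal source can give the suffix trie a polynomial height. Our counterexamples use such runs, and add up their contributions to the depths.

\section{Mixing properties}\label{sec:mixing}

\subsection{Mixing coefficients}

For $n\ge1$, let
\[
\alpha(n)=\sup|\PP(A\cap A')-\PP(A)\PP(A')|.
\]
The supremum runs over all $m\ge n$, all pairs of cubes $S,S'$ of side at most $2m$ at distance at least $m$, and all events $A,A'$ determined by the letters in $S$ and in $S'$ respectively. The sequence $\alpha$ is nonincreasing. If it tends to $0$, the source is mixing, hence ergodic under every sublattice $s\Z^d$.

For $d=1$, our $\alpha(n)$ is at most Rosenblatt's coefficient, in which $S,S'$ are the half-lines $(-\infty,0]$ and $[n,\infty)$. The latter is at most $\beta(n)$, the total variation distance between the joint law of the letters on these half-lines and the product of its two marginals. The positive results below therefore apply with any of the three coefficients.

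The following covariance inequality goes back to Dehling and Philipp \cite{DP}. What matters is that it does not depend on the dimension of the vectors.

\begin{Lem}\label{cov}
Let $S,S'$ be cubes of side at most $2m$ at distance at least $m$. Let $U,U'$ be vectors of a Euclidean space that are functions of the letters in $S$ and in $S'$ respectively. If $\|U\|^2\le t$ and $\|U'\|^2\le t$, then
\[
\E\langle U,U'\rangle\le\langle\E U,\E U'\rangle+8t\,\alpha(m).
\]
\end{Lem}

\pff
For values $u,u'$ of the two vectors, let
\[
g(u,u')=\PP(U=u,U'=u')-\PP(U=u)\PP(U'=u').
\]
For any signs $\varepsilon(u),\varepsilon'(u')$, the sum $\sum g(u,u')\varepsilon(u)\varepsilon'(u')$ is four times the covariance of two indicators, so it is at most $4\alpha(m)$. Grothendieck's inequality, whose real constant is less than $2$, gives $\sum g(u,u')\langle u,u'\rangle\le8t\,\alpha(m)$.
\QED

\subsection{The mass of a small set of patterns}

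For an integer $\ell\ge1$ and a real $N\ge1$, let $q(\ell,N)$ be the largest probability of a set of at most $N$ $\ell$-patterns. Restricting patterns to a subcube shows that $q$ is nonincreasing in $\ell$. Set
\[
N_j=\exp(hb^j/2),\qquad p_j=q(3^j,N_j),\qquad
\gamma_k=\sum_{i\ge0}\min\big(1,b^{2(i-k)}\big)\,\alpha(3^i).
\]
By (\ref{SMB}), $p_j\to0$ when $h>0$. Under mixing, the fact that (\ref{SMB}) holds almost surely gives more.

\begin{Prop}\label{small}
Assume that $h>0$ and $\sum_j\alpha(3^j)<\infty$. Then:

\noindent{\bf i)} $\sum_jp_j<\infty$;

\noindent{\bf ii)} for $j$ large enough and all $k\ge j$, \ $q(3^k,N_j)\le b^{2(j-k)}p_j+b^2\gamma_k$.
\end{Prop}

\pff
{\bf i)} Write $\ell=3^j$. Let $\mathcal C_j$ be a set of at most $N_j$ $\ell$-patterns with probability $p_j$, and let
\[
A_j=\{X(2\ell e_1,\ell)\in\mathcal C_j\},
\]
where $e_1$ is the first basis vector.

We first show that almost surely only finitely many $A_j$ occur. Fix a power $s$ of $3$ such that
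\[
(b-1)\,s^{-d}H(X(0,s))<(b-1)h+h/4 .
\]
For $\ell\ge s$, tile $Q_{3\ell}\setminus(2\ell e_1+Q_\ell)$ by cubes of side $s$. Let $\nu_j$ be the law on $3\ell$-patterns under which each tile has law $\pi$, the cube $2\ell e_1+Q_\ell$ is uniform on $\mathcal C_j$, and all these pieces are independent.

The indicator of the tiled region is a signed sum of indicators of three boxes with a corner at the origin. The ergodic theorem for $s\Z^d$ therefore applies to the sum of $-\log\pi$ over the tiles. Almost surely, for large $j$, this sum is at most $(b-3/4)h\ell^d$, so that on $A_j$
\[
-\log\nu_j(X(0,3\ell))\le(b-1/4)\,h\ell^d .
\]
On the other hand, the patterns $w$ with $\nu_j(w)\ge j^2\pi(w)$ have total probability at most $j^{-2}$. By the Borel--Cantelli lemma, for large $j$ the event $A_j$ implies
\[
-\log\pi(X(0,3\ell))\le(b-1/4)\,h\ell^d+2\log j .
\]
The left-hand side is equivalent to $bh\ell^d$ by (\ref{SMB}). Hence only finitely many $A_j$ occur.

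The events $A_i$ with $i<j$ are determined by $Q_\ell$, which is at distance at least $\ell$ from $2\ell e_1+Q_\ell$. By induction,
\[
\PP\Big(\bigcap_{j\ge J}A_j^c\Big)\le\prod_{j\ge J}(1-p_j)+\sum_{j\ge J}\alpha(3^j).
\]
The left-hand side tends to $1$ as $J\to\infty$. If $\sum p_j$ diverged, the right-hand side would tend to~$0$.

\smallskip
{\bf ii)} Restrict a set of at most $N$ $3\ell$-patterns to $Q_\ell$ and to $2\ell e_1+Q_\ell$. This gives two sets of at most $N$ $\ell$-patterns, whence
\[
q(3\ell,N)\le q(\ell,N)^2+\alpha(\ell).
\]
Take $j$ so large that $p_j\le b^{-2}$. For $k\ge j$, the numbers $x_k=q(3^k,N_j)$ are at most $x_j=p_j$. Thus $x_{k+1}\le b^{-2}x_k+\alpha(3^k)$, and it remains to iterate.
\QED

\subsection{Mixing of the erased coin}

\begin{Prop}\label{coin}
The erased coin of rate $a$ satisfies $\alpha(n)\le a(n)$ for all $n\ge1$. When $d=1$, it satisfies $\beta(n)\le a(n)$ for all $n\ge1$.
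\end{Prop}

\pff
Let $S,S'$ be cubes of side at most $2m$ at distance at least $m$. Build a field $\widetilde X$ from the same marks and bits as $X$, ignoring the erased cubes of side larger than $m$. Its restrictions to $S$ and $S'$ are independent, because $S-Q_m$ and $S'-Q_m$ are disjoint. By (\ref{sigma}), on each of $S$ and $S'$ the fields $X$ and $\widetilde X$ differ with probability at most
\[
\E[(\sigma+2m)^d;\ \sigma>m]\le b\,\theta\,a(m).
\]
So the joint law of the two restrictions of $X$ is within $4b\theta a(m)=a(m)$ of the product of its marginals.

For $d=1$, recompute the letters on $[n,\infty)$ ignoring the marks $\sigma_i$ with $i\le0$. The result is independent of $(X_i)_{i\le0}$. It differs from $(X_i)_{i\ge n}$ with probability at most $\E(\sigma-n)_+\le\theta a(n)$. Hence $\beta(n)\le2\theta a(n)$.
\QED

\section{Average depth of suffix tries}\label{sec:depth}

\subsection{Depths and match lengths}

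For $i\ne i'$, let $\lambda(i,i')$ be the supremum of the $m\ge0$ such that $X(i,m)=X(i',m)$. Let $V_n=\{1,\dots,n\}^d$. For each $i\in V_n$, fix a deterministic \emph{window} $W_{i,n}$ with
\[
\{i'\in V_n:\ i'\hbox{ precedes }i\hbox{ lexicographically}\}\ \subset\ W_{i,n}\ \subset\ \{i':\ 0<|i'-i|\le n\}.
\]
With the convention $\max\emptyset=0$, define for $n\ge2$
\[
L_{i,n}=\Big(1+\max_{i'\in W_{i,n}}\lambda(i,i')\Big)^d,
\qquad
D_n=\frac1{|V_n|\log|V_n|}\sum_{i\in V_n}L_{i,n}.
\]
Thus $L_{i,n}$ is the volume of the smallest pattern at $i$ that is not found at any site of the window. For $d=1$ and $W_{i,n}=V_n\setminus\{i\}$, the variable $D_n$ is the left-hand side of (\ref{conj}). The windows $[i-n,i-1]$ and $[0,i-1]$ give the sliding-window and increasing-window estimators. Everything below holds for every choice of windows.

\subsection{Duality and typical depths}

Let $M_n=\max_{0<|v|\le n}\lambda(0,v)$. Then $L_{i,n}\le(1+M_n\circ T^i)^d$, and we have the usual duality between match lengths and return times (see Wyner and Ziv \cite{WZ}):
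\begin{equation}\label{dual}
\{M_n\ge m\}=\{R_m\le n\}.
\end{equation}
For a constant $K$, split $D_n$ into a bounded part and an excess:
\[
D_n=D_n^K+E_n^K,\qquad
E_n^K=\frac1{|V_n|}\sum_{i\in V_n}\Big(\frac{L_{i,n}}{\log|V_n|}-K\Big)_+ .
\]
Note that $0\le D_n^K\le K$. The next lemma is a form of Shields' theorem on typical depths \cite{Sh}.

\begin{Lem}\label{bulk}
If $X$ is ergodic, $h>0$ and $K>1/h$, then $D_n^K\to1/h$ almost surely.
\end{Lem}

\pff
Fix $\varepsilon\in(0,1)$. By (\ref{SMB}), (\ref{OW}) and (\ref{dual}), there is an $m_0$ such that the event
\[
G=\Big\{\forall m\ge m_0:\ (1+M_m)^d\le(1+\varepsilon)\frac{\log|V_m|}h
\ \hbox{ and }\ \pi(X(0,m))\ge e^{-(1+\varepsilon)hm^d}\Big\}
\]
has probability larger than $1-\varepsilon$. Call $i$ good if $T^iX\in G$. By the ergodic theorem, for large $n$ at least $(1-\varepsilon)|V_n|$ sites of $V_n$ are good. Each of them has $L_{i,n}\le(1+\varepsilon)h^{-1}\log|V_n|$.

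Let $m$ be the largest integer with $hm^d\le(1-\varepsilon)\log|V_n|$. For large $n$, the good sites carry at most $|V_n|^{1-\varepsilon^2}$ different $m$-patterns. Apart from that many exceptions, each good site therefore shares its $m$-pattern with an earlier site of $V_n$, and has $L_{i,n}\ge m^d$. Letting $\varepsilon\to0$ gives the result.
\QED

It remains to decide when the excess $E_n^K$ vanishes.

\subsection{Return time estimates}

\begin{Prop}\label{ret}
There is a constant $C$, depending only on $d$, such that for every source and all $n\ge\ell\ge1$,
\[
\PP(R_{6\ell}\le n)\le C\Big(F(\ell,n)+\sum_{t\ge0}\alpha(2^t\ell)\Big),
\quad\hbox{where }\ F(\ell,n)=\E\min\big(1,n^d\pi(X(0,\ell))\big).
\]
\end{Prop}

\pff
Put $m=6\ell$. The function $F$ is nonincreasing in its first argument and nondecreasing in the second. We treat short and long returns separately.

\smallskip
\emph{Short returns.} For $k\in\Z^d$, let $I_k=\ell k+Q_\ell$, and let $c_k(w)$ be the number of sites of $I_k$ whose $\ell$-pattern is $w$. The vector $U_k=(\sqrt{c_k(w)})_w$ has squared norm $\ell^d$ and is determined by the cube $\ell k+Q_{2\ell}$. Since $c_k(w)$ is an integer with mean $\ell^d\pi(w)$,
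\[
\Big(\E\sqrt{c_k(w)}\Big)^2\le\min\big(\ell^d\pi(w),\ \ell^{2d}\pi(w)^2\big).
\]
Lemma~\ref{cov} gives, for $|k-k'|\ge3$,
\begin{equation}\label{near}
\E\langle U_k,U_{k'}\rangle\le\ell^d\big(F(\ell,\ell)+8\alpha(\ell)\big).
\end{equation}

Suppose that $R_m<4m$. There is a $v$ with $0<|v|<24\ell$ and $X_z=X_{z+v}$ for all $z\in Q_m$. Let $t$ be the least positive integer with $t|v|\ge3\ell$; then $|tv|<24\ell$. We have $X_z=X_{z+tv}$ whenever $z$ and $z+(t-1)v$ both lie in $Q_m$. These $z$ form a box whose sides exceed $3\ell$. Hence there is a cube $I_k\subset Q_m$ such that
\[
X(i,\ell)=X(i+tv,\ell)\quad\hbox{for all }i\in I_k.
\]
The set $I_k+tv$ meets at most $2^d$ cubes $I_{k'}$, all with $3\le|k-k'|\le24$. For one of them,
\[
\langle U_k,U_{k'}\rangle\ge\sum_w\min\big(c_k(w),c_{k'}(w)\big)\ge2^{-d}\ell^d .
\]
The number of possible pairs $(k,k')$ depends only on $d$. Markov's inequality and (\ref{near}) yield
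\[
\PP(R_m<4m)\le C\big(F(\ell,n)+\alpha(\ell)\big).
\]

\emph{Long returns.} Let $r=2^tm$ with $t\ge0$. Let $U'_k$ be the indicator vector of the set $\{X(i,m):\ i\in rk+Q_r\}$. It has squared norm at most $r^d$ and is determined by the cube $rk+Q_{2r}$. Its coordinate $w$ has mean at most $\min(1,r^d\pi(w))$.

Consider the sites $i\in Q_r$ with $4r\le R_m\circ T^i<8r$. They carry distinct $m$-patterns, because their mutual distances are less than $r$. Each of these patterns is found again at a site of some cube $rk+Q_r$ with $4\le|k|\le8$. So the number of such sites is at most $\sum_{4\le|k|\le8}\langle U'_0,U'_k\rangle$. By stationarity and Lemma~\ref{cov},
\[
\PP(4r\le R_m<8r)\le C\Big(\alpha(r)+\sum_w\min\big(r^{-d},\,r^d\pi(w)^2\big)\Big),
\]
where $w$ runs over $m$-patterns. Now sum over the values $r=2^tm\le n$. Splitting the geometric series at $r^d=1/\pi(w)$ shows that
\[
\sum_r\min\big(r^{-d},r^d\pi(w)^2\big)\le4\pi(w)\min\big(1,n^d\pi(w)\big).
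\]
Therefore $\PP(4m\le R_m\le n)\le C\big(F(m,n)+\sum_t\alpha(2^tm)\big)$, which completes the proof since $m\ge\ell$.
\QED

Define
\[
n_j=\big\lfloor N_j^{1/(3d)}\big\rfloor ,
\]
so that $\log n_j$ is of order $b^j$ when $h>0$.

\begin{Prop}\label{tail}
Assume that $h>0$ and $\sum_j\alpha(3^j)<\infty$. There are $j_0$ and $C$ such that, whenever $j_0\le j\le k$ and $3^k\le n_j$,
\[
\PP(M_{n_j}\ge6\cdot3^k)\le C\big(b^{2(j-k)}p_j+\gamma_k+b^{-2k}\big).
\]
\end{Prop}

\pff
Apply (\ref{dual}) and Proposition~\ref{ret} with $\ell=3^k$ and $n=n_j$. Each interval $[3^i,3^{i+1})$ contains at most two of the numbers $2^t3^k$, so $\sum_t\alpha(2^t3^k)\le2\gamma_k$. At most $N_j$ patterns have probability at least $1/N_j$, so
\[
F(3^k,n_j)\le q(3^k,N_j)+n_j^d/N_j .
\]
The last term is at most $n_j^{-2d}\le b^{-2k}$, and Proposition~\ref{small}~{\bf ii)} bounds the first.
\QED

\subsection{The three thresholds}

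For a nonincreasing sequence $a$, consider the conditions
\begin{align}
&\sum_{k\le n}k^{d-1}a(k)=o(\log n),\tag{P}\\
&\sum_{k\ge2}\frac{k^{d-1}a(k)}{\log k}<\infty,\tag{AS}\\
&\sum_{k\ge1}k^{d-1}a(k)<\infty.\tag{L}
\end{align}
Clearly (L) implies (AS), and (AS) implies (P) by Kronecker's lemma.

\begin{Th}[Grassberger's formula under strong mixing]\label{conv}
Let $X$ be a stationary field on $\Z^d$ with a finite alphabet and entropy $h>0$. Then $D_n\to1/h$

\noindent{\bf i)} in probability, if $\alpha$ satisfies {\rm(P)};

\noindent{\bf ii)} almost surely, if $\alpha$ satisfies {\rm(AS)};

\noindent{\bf iii)} in $L^1$, if $\alpha$ satisfies {\rm(L)}.
\end{Th}

\begin{Th}[Optimality of the rates]\label{sharp}
Let $a$ be any nonincreasing sequence in $(0,1]$ tending to $0$. The erased coin of rate $a$ has positive entropy $h$ and satisfies $\alpha\le a$. For $d=1$ it is a renewal source with $\beta\le a$. Moreover:

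\noindent{\bf i)} if $a$ violates {\rm(P)}, then $\limsup_n\PP(D_n\ge1/h+c)>0$ for some $c>0$;

\noindent{\bf ii)} if $a$ violates {\rm(AS)}, then $\limsup_nD_n=\infty$ almost surely;

\noindent{\bf iii)} if $a$ violates {\rm(L)}, then $\E D_n=\infty$ for every $n\ge2$.
\end{Th}

\begin{Rem}{\rm
Let $d=1$. The rate $\alpha(n)=O\big(1/(n\log^\varepsilon n)\big)$ gives (\ref{conj}) almost surely, for any $\varepsilon>0$. If $a(n)\sim1/(n\log\log n)$, the erased coin satisfies (\ref{conj}) in probability, while its left-hand side is almost surely unbounded. If $a(n)=1/n$, the formula fails even in probability.

Theorem~\ref{conv} and the results under the Doeblin condition do not contain each other. That condition does not imply mixing. Conversely, the erased coin of rate $n^{-2}$ satisfies (L), but $\pi(0^m)$ decays only polynomially.
}\end{Rem}

\subsection{Convergence of the average depth}

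Here we prove Theorem~\ref{conv}. In all three cases $\alpha$ satisfies (P). Since $\alpha$ is nonincreasing, this gives
\begin{equation}\label{cond}
\sum_{i\le J}b^i\alpha(3^i)=o(J),\qquad\hbox{and in particular}\quad \alpha(3^i)=o(i\,b^{-i}).
\end{equation}
So the source is ergodic, and Propositions~\ref{small} and~\ref{tail} apply.

\medskip
\emph{A stationary bound for the excess.} For $j\ge j_0$, let
\[
Z_j=\Big(b^{-j}\min(M_{n_j},n_j)^d-6^d\Big)_+ .
\]
If $Z_j>0$, then $\min(M_{n_j},n_j)$ lies in $[6\cdot3^k,6\cdot3^{k+1})$ for some $k\ge j$ with $3^k\le n_j$, and $Z_j\le18^db^{k-j}$. By Proposition~\ref{tail},
\[
\E Z_j\le C\sum_{k\ge j,\ 3^k\le n_j}b^{k-j}\big(b^{2(j-k)}p_j+\gamma_k+b^{-2k}\big).
\]
For each $i$ and $x$, the sum of $b^k\min(1,b^{2(i-k)})$ over the $k\ge0$ with $3^k\le x$ is at most $2\min(3^i,x)^d$. Therefore
\begin{equation}\label{EZ}
\E Z_j\le C\big(p_j+b^{-j}+b^{-j}B(n_j)\big),
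\qquad B(x)=\sum_{i\ge0}\min(3^i,x)^d\,\alpha(3^i).
\end{equation}

Let $j=j(n)$ be the least $j\ge j_0$ with $n_j\ge n^2$. Then $j(n)\to\infty$ and $b^{j(n)}\le C\log n$. Fix $K>1/h$ such that $K\log|V_n|\ge12^db^{j(n)}$ for all $n\ge2$, and set
\[
\overline Z_n=\frac1{|V_n|}\sum_{i\in V_n}Z_{j(n)}\circ T^i .
\]
Suppose that $n$ is large and $\overline Z_n\le1$. Then every $i\in V_n$ satisfies
\[
\min(M_{n_j}\circ T^i,n_j)^d\le b^j(6^d+n^d)<n^{2d}\le n_j^d .
\]
The truncation at $n_j$ is thus inactive, and $L_{i,n}\le2^db^j(6^d+Z_j\circ T^i)$. We have shown that, for large $n$,
\begin{equation}\label{excess}
E_n^K\le C\,\overline Z_n\quad\hbox{on the event }\{\overline Z_n\le1\}.
\end{equation}
By Lemma~\ref{bulk}, parts {\bf i)} and {\bf ii)} follow once $\overline Z_n\to0$ in the corresponding sense.

\medskip
\emph{Convergence in probability.} Split the sum $B(x)$ at $3^i=x$. The two parts of (\ref{cond}) show that $B(x)=o(\log x)$. Since $\log n_j\le Cb^j$, inequality (\ref{EZ}) gives $\E\overline Z_n=\E Z_{j(n)}\to0$. This proves {\bf i)}.

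\medskip
\emph{Almost sure convergence.} Fix $i\ge1$. The indices $j$ with $n_j\ge3^{i/2}$ satisfy $b^j\ge ci$. Treating them and the other indices separately, we get
\[
\sum_jb^{-j}\min(3^i,n_j)^d\le C\,\frac{b^i}i+Cb^{i/2}\le C\,\frac{b^i}i .
\]
Condition (AS) gives $\sum_{i\ge1}b^i\alpha(3^i)/i<\infty$, hence $\sum_jb^{-j}B(n_j)<\infty$. Together with (\ref{EZ}) and Proposition~\ref{small}~{\bf i)}, this shows that $\sum_j\E Z_j<\infty$. For each $J\ge j_0$, the ergodic theorem applied to $\sum_{j\ge J}Z_j$ yields
\[
\limsup_n\overline Z_n\le\sum_{j\ge J}\E Z_j\quad\hbox{almost surely}.
\]
Letting $J\to\infty$ proves {\bf ii)}.

\medskip
\emph{Convergence in mean.} Condition (L) gives $\sum_kb^k\gamma_k<\infty$. With $j=j(n)$, the choice of $K$ implies
\[
\E E_n^K\le\frac C{\log n}\sum_{k\ge j}b^k\,\PP(M_n\ge6\cdot3^k).
\]
By Proposition~\ref{tail}, the terms with $3^k\le n_j$ add up to at most $C(b^jp_j+1)$. If $3^k>n_j$, put $j'=\lceil k/4\rceil$. Then $k\ge cb^j$, so for large $n$ we have $j\le j'\le k$ and $n_{j'}\ge3^k$. Proposition~\ref{tail}, applied with $j'$, bounds the $k$-th term by $C(b^{-k/2}+b^k\gamma_k)$, which is summable. Hence
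\[
\E E_n^K\le C\Big(p_{j(n)}+\frac1{\log n}\Big)\longrightarrow0 .
\]
As $D_n^K$ is bounded, Lemma~\ref{bulk} gives {\bf iii)}.
\QED

\subsection{Divergence for the erased coin}

Here we prove Theorem~\ref{sharp}. Its first assertions were established in Section~\ref{sec:sources} and Proposition~\ref{coin}. Let
\[
u_j=b^{2j}\,\PP(\sigma=3^j),\qquad\hbox{so that}\qquad
\theta\,b^ja(3^j)=\sum_{i\ge j}b^{j-i}u_i .
\]
The sum of $k^{d-1}a(k)$ over $3^j\le k<3^{j+1}$ is at most $Cb^ja(3^j)$. Exchanging the order of summation, we see that
\begin{equation}\label{uj}
\sum_{j\le J}u_j=o(J)\ \Rightarrow\ {\rm(P)},\qquad
\sum_{j\ge1}\frac{u_j}j<\infty\ \Rightarrow\ {\rm(AS)},\qquad
\sum_ju_j<\infty\ \Rightarrow\ {\rm(L)}.
\end{equation}
For the first implication, note that its hypothesis gives $u_i=o(i)$, and so $\sum_{i>J}b^{J-i}u_i=o(J)$.

For a cube $i+Q_s$ with $s\ge3$, put $r=\lfloor s/3\rfloor$ and call $i+(r,\dots,r)+Q_r$ its \emph{core}. If the cube contains only zeros and $z$ lies in its core, then $\lambda(z,z-e_1)\ge r$. Consequently
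\begin{equation}\label{core}
L_{z,n}\ge\lfloor s/3\rfloor^d\qquad\hbox{provided that }z,\ z-e_1\in V_n .
\end{equation}

\medskip
\emph{Proof of\/} {\bf iii)}. Fix $z$ with $z,z-e_1\in V_n$, and let $j\ge1$. There are $b^{j-1}$ cubes of side $3^j$ whose core contains $z$. They are erased cubes independently, each with probability $\PP(\sigma=3^j)\le b^{-j}$. By (\ref{core}),
\[
\PP(L_{z,n}\ge b^{j-1})\ge\tfrac12\,b^{j-1}\,\PP(\sigma=3^j).
\]
Thus
\[
\E L_{z,n}\ge\tfrac12\sum_{j\ge1}b^{j-1}\PP(L_{z,n}\ge b^{j-1})\ge c\sum_{j\ge1}u_j ,
\]
which is infinite by (\ref{uj}).

\medskip
\emph{Proof of\/} {\bf ii)}. By (\ref{uj}), $\E[\sigma^{2d}/\log\sigma;\ \sigma\ge3]=\infty$. For large $x$, the number of sites $i$ with positive coordinates and $|i|^d\log|i|\le x$ is of order $x/\log x$. Hence, for every $A>0$,
\[
\sum_{i\in\{1,2,\dots\}^d}\PP\big(\sigma_i^{2d}\ge A|i|^d\log|i|\big)=\infty .
\]
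These events are independent, so almost surely infinitely many of them occur. Take such an $i$ with $|i|$ large, and set $n=2|i|$ and $s=\min(\sigma_i,|i|)$. The cube $i+Q_s$ lies in $V_n$ and contains only zeros, and $s^{2d}\ge A|i|^d\log|i|$. Summing (\ref{core}) over its core gives $D_n\ge cA$, with $c$ independent of $A$. Since $A$ is arbitrary, $\limsup D_n=\infty$.

\medskip
\emph{Proof of\/} {\bf i)}. By (\ref{uj}), there are a $c>0$ and infinitely many $J$ with $\sum_{j\le J}u_j\ge cJ$. Take such a $J$, large. Set $n=2\cdot9^J$ and $K=2/h$. Call $i\in V_{n/2}$ \emph{active} if
\[
2bK\log|V_n|\le\sigma_i^d\le b^J .
\]
The erased cube of an active site lies in $V_n$. Let $Y$ be the sum of $\sigma_i^{2d}$ over the active sites. Since $\E\sigma^d<\infty$, dominated convergence gives $\E[\sigma^{2d};\ \sigma^d\le x]=o(x)$. The lower cutoff therefore removes only $o(J)$ from $\sum_{j\le J}u_j$, and
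\[
\E Y\ge c\,|V_n|\log|V_n| .
\]
The summands of $Y$ are independent and at most $b^{2J}\le|V_n|$. Hence $\E Y^2\le2(\E Y)^2$ for large $J$.

Now let $Y'$ be the sum of $(\sigma_i/3)^d$ over the pairs $(i,z)$ such that $i$ is active, $z$ lies in the core of its erased cube, and $z$ lies in no other erased cube. Given $\sigma_i$, the last event has probability at least $1-\theta$. So
\[
Y'\le Y,\qquad \E Y'\ge(1-\theta)\,b^{-2}\,\E Y .
\]
By the Paley--Zygmund inequality, $\PP\big(Y'\ge c|V_n|\log|V_n|\big)\ge c$.

Each site $z$ occurs in at most one pair $(i,z)$. For such a pair, (\ref{core}) gives
\[
L_{z,n}\ge(\sigma_i/3)^d\ge2K\log|V_n| .
\]
It follows that $E_n^K\ge Y'/(2|V_n|\log|V_n|)$. Thus $\PP(E_n^K\ge c)\ge c$ for infinitely many $n$, while $D_n^K\to1/h$ by Lemma~\ref{bulk}. This proves {\bf i)}.
\QED

\end{document}
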